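# A direct proof of the Güneysu–Keller scattering theorem for weighted graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Güneysu and Keller gave a heat kernel criterion for the existence and completeness of the wave operators of two weighted graph Laplacians. We give a short, self-contained proof from the spectral theorem, Plancherel's theorem and the Cauchy–Schwarz inequality. It uses no operator ideals and quotes no theorem of scattering theory. A separate short argument shows that the criterion need only be checked for one of the two heat kernels.

## 1. The theorem and what is new

Let $X$ be a countable set. For $k=1,2$, let $m_k:X\to(0,\infty)$, and let $b_k:X\times X\to[0,\infty)$ be symmetric and zero on the diagonal, with $\sum_y b_k(x,y)<\infty$ for every $x$. Local finiteness is not assumed. Put $df(x,y)=f(x)-f(y)$ and

$$
\langle f,g\rangle_k=\sum_x f(x)\overline{g(x)}\,m_k(x),\qquad
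Q_k(f,g)=\frac12\sum_{x,y}df(x,y)\overline{dg(x,y)}\,b_k(x,y).
$$

We write $\|\cdot\|_k$ for the norm of $\ell^2(X,m_k)$, and $Q_k(f)=Q_k(f,f)$. The domain of $Q_k$ is the closure of the finitely supported functions in the norm $(\|f\|_k^2+Q_k(f))^{1/2}$.

Let $H_k\ge0$ be the associated self-adjoint operator in $\ell^2(X,m_k)$. Let $\mathcal H_k^{\rm ac}$ be its absolutely continuous subspace and $\pi_{\rm ac}(H_k)$ the orthogonal projection onto it. Heat kernels are taken with respect to $m_k$.

Throughout, the weights are comparable: for some $\kappa\ge1$,

$$
\kappa^{-1}m_1\le m_2\le\kappa m_1,\qquad \kappa^{-1}b_1\le b_2\le\kappa b_1. \tag{1}
$$

Put $m_{1,2}=m_1/m_2$ and $b_{1,2}=b_1/b_2$, with $0/0=1$. Let $I:\ell^2(X,m_1)\to\ell^2(X,m_2)$ be the map $f\mapsto f$.

**Theorem A** (Güneysu–Keller [GK]). *Assume (1). Let $s>0$ and $p_k(x)=e^{-sH_k}(x,x)$. Suppose that, for both $k=1$ and $k=2$,*

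$$
\begin{aligned}
&\sum_x\big|m_{1,2}(x)^{1/2}-m_{1,2}(x)^{-1/2}\big|\,p_k(x)\,m_k(x)<\infty,\\
&\sum_{x,y}\big|b_{1,2}(x,y)^{1/2}-b_{1,2}(x,y)^{-1/2}\big|\,\big(p_k(x)+p_k(y)\big)\,b_k(x,y)<\infty.
\end{aligned}\tag{A$_k$}
$$

*Then the strong limits*

$$
W_\pm=\lim_{t\to\pm\infty}e^{itH_2}Ie^{-itH_1}\pi_{\rm ac}(H_1)
$$

*exist and are complete. They are partial isometries with initial space $\mathcal H_1^{\rm ac}$ and final space $\mathcal H_2^{\rm ac}$, and $\operatorname{spec}_{\rm ac}(H_1)=\operatorname{spec}_{\rm ac}(H_2)$.*

### Previous work

The only earlier proof I know is that of [GK]. It follows the method developed for manifolds in [HPW] and [GT], and it has two layers.

The first layer factorizes $e^{-sH_2}(H_2I-IH_1)e^{-sH_1}$ through six multiplication operators on vertex and edge spaces. It then estimates the kernel of the gradient of the heat semigroup and proves that five operators are Hilbert–Schmidt.

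The second layer is quoted. It is a heat semigroup version [GT] of the Belopol'skii–Birman theorem ([BB], [RS, Theorem XI.13]), and it supplies existence, isometry and completeness. The textbook proof of that theorem rests in turn on Pearson's trace class theorem [P].

### What is new

Section 2 replaces both layers by one lemma and a direct estimate of $e^{itH_2}Ie^{-itH_1}f$. The whole argument is no longer than the first layer alone. There are two simplifications.

- **One seminorm controls the whole perturbation.** It is bounded by a single weight on the vertices. This removes the factorization, the gradient kernel and all trace class estimates.
- **Square integrability in time replaces compactness.** A single function $\gamma\in L^2(\mathbb R)$ gives both convergence and isometry. No operator has to be shown compact.

The underlying devices are classical, and each is proved here in the form needed. Lemma 1 is a version of Rosenblum's lemma [R]. Step 2 uses Pearson's idea of translating two times to infinity together ([P], [RS, Theorem XI.7]). The identity in Step 1 is the one behind the factorization in [HPW] and [GK]. The energy cutoff and the deduction of completeness by symmetry are standard in Kato–Birman theory [RS, Section XI.3].

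The method also removes half of the summability hypotheses.

**Theorem B.** *Assume (1). The conclusions of Theorem A hold if $(\mathrm A_k)$ holds for just one $k\in\{1,2\}$.*

So nothing needs to be known about the perturbed heat kernel. To my knowledge this is new. For manifolds, [GT] obtains a one-sided criterion under lower Ricci bounds, by estimating both heat kernels. Theorem B is proved in Section 3, which the proof of Theorem A does not use.

## 2. Proof of Theorem A

By (1), the two $\ell^2$ spaces are one vector space $\mathcal H$ with two equivalent norms, and the two forms have the same domain $\mathcal D$. We omit $I$ from now on. Operator norms refer to $\|\cdot\|_2$; using $\|\cdot\|_1$ would only change constants.

For $L\ge1$ put $E_k^L=1_{[0,L]}(H_k)$. Constants $C$ may depend on the graphs, on $s$, on $L$ and on the initial vector $f$, but on nothing else.

### The seminorm

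For $g\in\mathcal D$ define

$$
[g]^2=\sum_x|m_1-m_2|(x)\,|g(x)|^2+\frac12\sum_{x,y}|b_1-b_2|(x,y)\,|dg(x,y)|^2 .
$$

By (1) and Cauchy–Schwarz, for $g,v\in\mathcal D$ and $k=1,2$,

$$
[g]^2\le\kappa\big(\|g\|_k^2+Q_k(g)\big), \tag{2}
$$

$$
|\langle g,v\rangle_2-\langle g,v\rangle_1|\le[g][v],\qquad |Q_2(g,v)-Q_1(g,v)|\le[g][v]. \tag{3}
$$

Since $|dg(x,y)|^2\le2|g(x)|^2+2|g(y)|^2$, we also have

$$
[g]^2\le\sum_xw(x)|g(x)|^2,\qquad w(x):=|m_1-m_2|(x)+2\sum_y|b_1-b_2|(x,y). \tag{4}
$$

For $a_1,a_2>0$ one has $|\sqrt{a_1/a_2}-\sqrt{a_2/a_1}|=|a_1-a_2|/\sqrt{a_1a_2}$. So, by (1), condition $(\mathrm A_k)$ says exactly that $\sum_xw(x)p_k(x)<\infty$.

### Square integrability in time

Call $f$ *$H_j$-regular* if its spectral measure for $H_j$ is $\rho(\lambda)\,d\lambda$ with $\rho$ bounded and of bounded support. Such vectors are dense in $\mathcal H_j^{\rm ac}$. Indeed, a vector $f$ with any spectral density $\rho$ is the limit of $1_{S_n}(H_j)f$, where $S_n=\{\lambda\in[0,n]:\rho(\lambda)\le n\}$.

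**Lemma 1.** *Let $j,k\in\{1,2\}$ and assume $(\mathrm A_k)$. Let $f$ be $H_j$-regular, $u(t)=e^{-itH_j}f$ and $L\ge1$. Then, for every bounded operator $B$ on $\mathcal H$,*

$$
\int_{\mathbb R}[E_k^LBu(t)]^2\,dt\le C\|B\|^2. \tag{5}
$$

*Proof.* The spectral theorem identifies the cyclic subspace of $f$ with $L^2(\rho\,d\lambda)$, and $u(t)$ with $e^{-it\lambda}$. Given $g\in\mathcal H$, let $\phi$ represent its orthogonal projection onto this subspace. Then $\langle u(t),g\rangle_j=\int e^{-it\lambda}\,\overline\phi\rho\,d\lambda$, and Plancherel's theorem gives

$$
\int_{\mathbb R}|\langle u(t),g\rangle_j|^2dt=2\pi\int|\phi|^2\rho^2\,d\lambda\le2\pi\|\rho\|_\infty\|g\|_j^2 .
$$

Thus $\int|\ell(u(t))|^2dt\le C\|\ell\|^2$ for every bounded linear functional $\ell$ on $\mathcal H$.

Take $\ell(g)=(E_k^LBg)(x)=\langle Bg,E_k^L\delta_x\rangle_k$, where $\delta_x=1_{\{x\}}/m_k(x)$. Since

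$$
\|E_k^L\delta_x\|_k^2\le e^{sL}\langle e^{-sH_k}\delta_x,\delta_x\rangle_k=e^{sL}p_k(x),
$$

we get $\int|(E_k^LBu(t))(x)|^2dt\le C\|B\|^2p_k(x)$. Multiply by $w(x)$, sum over $x$ and use (4). ∎

From here on, the hypotheses $(\mathrm A_k)$ are used only through (5).

### The wave operators

Put $\Omega(t)=e^{itH_2}e^{-itH_1}$, so that $\|\Omega(t)g\|_2\le\sqrt\kappa\,\|g\|_1$. Complex conjugation commutes with $H_k$ and preserves $\mathcal H_k^{\rm ac}$, and $\Omega(-t)g=\overline{\Omega(t)\bar g}$. It therefore suffices to treat $t\to+\infty$.

Fix an $H_1$-regular vector $f$ and put

$$
u(t)=e^{-itH_1}f,\qquad \gamma(t)=[u(t)]+[H_1u(t)].
$$

Choose $M\ge1$ with $E_1^Mf=f$. Applying (5) to $E_1^M$, with $B=1$ and with $B=H_1E_1^M$, shows that $\gamma\in L^2(\mathbb R)$.

**Step 1: the derivative.** Fix $L\ge1$, and put $E=E_2^L$ and $\psi(t)=E\,\Omega(t)f$. This function is continuously differentiable, because $H_2E$ and $H_1E_1^M$ are bounded.

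Let $g\in\mathcal H$, and write $u=u(t)$ and $v=Ee^{-itH_2}g$. Both $u\in\operatorname{Dom}H_1$ and $v\in\operatorname{Dom}H_2$ lie in $\mathcal D$, so

$$
\begin{aligned}
-i\langle\psi'(t),g\rangle_2&=\langle u,H_2v\rangle_2-\langle H_1u,v\rangle_2\\
&=\big(Q_2(u,v)-Q_1(u,v)\big)+\big(\langle H_1u,v\rangle_1-\langle H_1u,v\rangle_2\big).
\end{aligned}
$$

By (3),

$$
|\langle\psi'(t),g\rangle_2|\le\gamma(t)\,[Ee^{-itH_2}g]. \tag{6}
$$

By (2), $[v]^2\le\kappa(1+L)\|g\|_2^2$. Hence also $\|\psi'(t)\|_2\le C\gamma(t)$.

**Step 2: $\psi(t)$ converges.** Fix $h>0$ and put $\eta(t)=\psi(t+h)-\psi(t)$. Then

$$
\|\eta(t)\|_2\le C\sqrt h\,\|\gamma\|_{L^2(t,\infty)}\longrightarrow0\qquad(t\to\infty). \tag{7}
$$

We need a bound that is uniform in $h$. Write

$$
\eta(t)=e^{itH_2}B_hu(t),\qquad B_h=E(\Omega(h)-1),\qquad\|B_h\|\le\kappa+1 .
$$

Apply (6) at the times $t+h$ and $t$, both with $g=\eta(t)$. This gives

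$$
\Big|\frac d{dt}\|\eta(t)\|_2^2\Big|\le2\gamma(t+h)\,[Ee^{-ihH_2}B_hu(t)]+2\gamma(t)\,[EB_hu(t)] .
$$

By (5), both bracketed factors are bounded in $L^2(\mathbb R,dt)$, uniformly in $h$. Integrating over $(T,\infty)$ and using (7) and Cauchy–Schwarz, we obtain

$$
\|\psi(T+h)-\psi(T)\|_2^2\le C\|\gamma\|_{L^2(T,\infty)},
$$

with $C$ independent of $h$ and $T$. So $\psi(t)$ is Cauchy as $t\to\infty$.

**Step 3: existence.** By (1) and conservation of energy, for all $t$,

$$
\|\Omega(t)f-\psi(t)\|_2^2=\|(1-E)u(t)\|_2^2\le\frac{Q_2(u(t))}L\le\frac{\kappa\,Q_1(u(t))}L=\frac{\kappa\,Q_1(f)}L .
$$

Since $L$ is arbitrary, $\Omega(t)f$ is Cauchy too. The operators $\Omega(t)$ are uniformly bounded, so by density $Wf=\lim_{t\to\infty}\Omega(t)f$ exists for every $f\in\mathcal H_1^{\rm ac}$.

**Step 4: isometry and completeness.** For regular $f$, (3) gives

$$
\big|\|\Omega(t)f\|_2^2-\|f\|_1^2\big|=\big|\|u(t)\|_2^2-\|u(t)\|_1^2\big|\le\gamma(t)^2 .
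$$

The left side is integrable and has a limit as $t\to\infty$, so that limit is zero. By density, $W$ is isometric on $\mathcal H_1^{\rm ac}$.

Letting $t\to\infty$ in $\Omega(t)e^{-i\tau H_1}=e^{-i\tau H_2}\Omega(t+\tau)$ gives $We^{-i\tau H_1}=e^{-i\tau H_2}W$. Hence, for $f\in\mathcal H_1^{\rm ac}$ and all $\tau\in\mathbb R$,

$$
\langle e^{-i\tau H_2}Wf,Wf\rangle_2=\langle e^{-i\tau H_1}f,f\rangle_1 .
$$

So $Wf$ and $f$ have the same spectral measure, and $Wf\in\mathcal H_2^{\rm ac}$.

Everything proved so far also holds with the indices $1$ and $2$ exchanged. Thus, for $g\in\mathcal H_2^{\rm ac}$, the limit $f=\lim_{t\to\infty}\Omega(t)^{-1}g$ exists and lies in $\mathcal H_1^{\rm ac}$. Then

$$
\|\Omega(t)f-g\|_2\le\sqrt\kappa\,\|f-\Omega(t)^{-1}g\|_1\longrightarrow0,
$$

so $Wf=g$.

Therefore $W$ maps $\mathcal H_1^{\rm ac}$ unitarily onto $\mathcal H_2^{\rm ac}$, and $W_+=W\pi_{\rm ac}(H_1)$ is a complete partial isometry with the stated initial and final spaces. Since $W$ intertwines the two unitary groups, the absolutely continuous parts of $H_1$ and $H_2$ are unitarily equivalent and have the same spectrum. This proves Theorem A. ∎

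## 3. One heat kernel suffices

The next lemma uses only (1). It controls the seminorm at bounded $H_2$-energy by the seminorm at bounded $H_1$-energy. The iteration is modelled on the series solution of Sylvester's equation for operators with separated spectra (see [BR]).

**Lemma 2.** *Let $L\ge1$ and $M=2\kappa^2L$. Put $P=E_1^M$ and $K=L^{-1}H_2E_2^L$, so that $\|K\|\le1$. Then*

$$
[v]\le C\sum_{n=0}^\infty2^{-n}[PK^nv]\qquad\text{for all }v\in\operatorname{Ran}E_2^L .
$$

*Proof.* For $g\in\mathcal D$ put $N(g)=Q_1((1-P)g)^{1/2}$. The spectral theorem and (2) give

$$
\|(1-P)g\|_1\le M^{-1/2}N(g),\qquad[(1-P)g]\le\sqrt{2\kappa}\,N(g). \tag{8}
$$

Let $r=(1-P)v$ and $z=H_2v=LKv$. Both lie in $\mathcal D$, and

$$
Q_2(r)=Q_2(v,r)-Q_2(Pv,r)=\langle(1-P)z,r\rangle_2+\langle Pz,r\rangle_2-Q_2(Pv,r).
$$

Since $\langle Pz,r\rangle_1=0$ and $Q_1(Pv,r)=0$, we can estimate the last two terms by (3). Together with (1) and (8), this gives

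$$
\kappa^{-1}N(v)^2\le Q_2(r)\le\frac\kappa M\,N(z)N(v)+\sqrt{2\kappa}\,\big([Pz]+[Pv]\big)N(v).
$$

As $z=LKv$ and $\kappa^2L/M=1/2$, it follows that

$$
N(v)\le\tfrac12N(Kv)+C\big([Pv]+[PKv]\big).
$$

The operator $K$ preserves $\operatorname{Ran}E_2^L$, so we may iterate this inequality. The remainder $2^{-n}N(K^nv)$ tends to zero, because

$$
N(K^nv)^2\le Q_1(K^nv)\le\kappa\,Q_2(K^nv)\le\kappa L\|v\|_2^2 .
$$

Hence $N(v)\le C\sum_n2^{-n}[PK^nv]$. Finally, $[v]\le[Pv]+\sqrt{2\kappa}\,N(v)$ by (8). ∎

*Proof of Theorem B.* The proof of Theorem A uses only (1) and the validity of (5) for all $j,k\in\{1,2\}$ and $L\ge1$. These requirements are symmetric in the two graphs, so we may assume that $(\mathrm A_1)$ holds. Lemma 1 then gives (5) for $k=1$ and both $j$.

For $k=2$, let $u(t)$ be as in Lemma 1 and apply Lemma 2 to $v=E_2^LBu(t)$. Minkowski's inequality and (5) for $k=1$ give

$$
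\Big(\int_{\mathbb R}[E_2^LBu(t)]^2dt\Big)^{1/2}\le C\sum_{n=0}^\infty2^{-n}\Big(\int_{\mathbb R}[E_1^MK^nE_2^LBu(t)]^2dt\Big)^{1/2}\le C\|B\|,
$$

since $\|K^nE_2^LB\|\le\|B\|$. This is (5) for $k=2$. ∎
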